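\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\title[Equivariant cohomology at torsion primes]
  {Equivariant cohomology at torsion primes\\ and a question of Tezuka}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $G$ be a compact connected Lie group, $\ell$ a prime and $q$ a prime
  power congruent to~$1$ modulo~$\ell$ (modulo~$4$ if $\ell=2$). Tezuka asked
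  whether the finite group $\GG(\F_q)$ has the same mod~$\ell$ cohomology as
  the free loop space~$LBG$. We show that for every odd~$\ell$ the answer is
  no: for a central product of three copies of~$U(\ell)$ the Betti numbers
  agree only if $q\equiv1$ modulo~$\ell^2$.

  Under this stronger congruence, we prove that the two cohomologies are
  isomorphic $H^*(BG)$-modules for every simply connected~$G$, including the
  exceptional groups at their torsion primes. For instance, $E_8(\F_q)$ and
  $LBE_8$ have the same mod~$2$ Betti numbers for all odd~$q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, $\GG$ the corresponding split
reductive group over~$\Z$, and $\ell$ a prime. Cohomology is taken with
coefficients in~$\F_\ell$. Up to $\ell$-completion, there are two classical
spaces over~$BG$ with fibre~$G$. One is the free loop space~$LBG$. It is the
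Borel construction of the conjugation action, so that $H^*(LBG)=H_G^*(G)$. The
other is the classifying space of the finite group~$\GG(\F_q)$, where $q$ is a
prime power not divisible by~$\ell$. By a theorem of
Friedlander~\cite{Friedlander}, it is the space of homotopy fixed points of an
unstable Adams operation on~$BG$.

Suppose that the homology of~$G$ is an exterior algebra on generators of odd
degrees. Then the cohomology of spaces over~$BG$ is governed by Koszul duality
between an exterior and a symmetric algebra, as shown by Franz~\cite{Franz}.
For $q\equiv1\pmod\ell$ both of our spaces are equivariantly formal in the
sense of~\cite[Sec.~8]{Franz}, and both have cohomology
$H^*(BG)\otimes H^*(G)$. At the torsion primes of~$G$ this theory does not
apply, and $H^*(BG)$ itself is often unknown. Nevertheless,
Tezuka~\cite{Tezuka} asked in 1998 whether there is always an isomorphism of
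rings
\begin{equation}\label{tezuka}
  H^*(\GG(\F_q))\cong H^*(LBG)
\end{equation}
if $q\equiv1\pmod\ell$, or $q\equiv1\pmod4$ in the case~$\ell=2$.

Groups with polynomial~$H^*(BG)$ were studied by
Kishimoto--Kono~\cite{KishimotoKono}, and Kameko~\cite{Kameko} obtained an
additive isomorphism after passing to a suitable extension of~$\F_q$. The most
general results known to us are those of
Grodal--Lahtinen~\cite{GrodalLahtinen}. They prove that \eqref{tezuka} holds
as an isomorphism of $H^*(BG)$-modules whenever the fundamental class of the
fibre~$G$ is non-zero in the homology of~$\GG(\F_q)$. Under Tezuka's
congruence they verify this condition for the simply connected simple groups
apart from eight cases, namely
\begin{equation}\label{eight}
  E_6,E_7,E_8\ \text{at}\ \ell=2,\qquad
  F_4,E_6,E_7,E_8\ \text{at}\ \ell=3,\qquad
  E_8\ \text{at}\ \ell=5,
\end{equation}
and they report no connected group for which it fails.

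Our first result covers all eight cases, under a congruence which for $\ell=2$
is the one in Tezuka's question.

\begin{theorem}\label{positive}
  Let $G$ be simply connected and $q\equiv1\pmod{\ell^2}$. Then
  $H^*(\GG(\F_q))$ and $H^*(LBG)$ are isomorphic as graded $H^*(BG)$-modules,
  and the fundamental class of~$G$ is non-zero in $H_{\dim G}(\GG(\F_q))$.
\end{theorem}

\begin{corollary}\label{all-odd}
  Let $G$ be simply connected, and assume that its Weyl group contains~$-1$,
  as it does for $E_7$ and~$E_8$. Then $\GG(\F_q)$ and $LBG$ have the same
  mod~$2$ Betti numbers for every odd~$q$.
\end{corollary}

In general, however, the answer to Tezuka's question is negative, even
additively.

\begin{theorem}\label{negative}
  Let $\ell$ be odd and $q\equiv1\pmod\ell$, and let
  \[
    G=U(\ell)^3\bigm/\{\,(z_1,z_2,z_3)\in(S^1)^3: z_1z_2z_3=1\,\}.
  \]
  Then $H^*(\GG(\F_q))$ and $H^*(LBG)$ are isomorphic as graded vector spaces
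  if and only if $q\equiv1\pmod{\ell^2}$.
\end{theorem}

The smallest of these counterexamples is the central product of three copies
of~$GL_3(\F_4)$, at the prime~$3$.

Neither proof computes the cohomology groups in question. For
Theorem~\ref{negative} we compare the residues of Poincar\'e series at a root
of unity of order~$2\ell+2$. They are determined by a few centralisers of
non-toral subgroups, and some of these centralisers depend on whether $\ell^2$
divides~$q-1$. For Theorem~\ref{positive} we show that the two spaces
over~$BG$ correspond to quasi-isomorphic modules over the chain
algebra~$C(G)$. This rests on the following criterion, which applies to
any~$G$.

Let $L$ be the cocharacter lattice of~$G$ and $W$ the Weyl group. By a
\emph{weight system} we mean a $W$-orbit~$\Omega$ of weights of multiplicity
one in a representation of~$\GG$, together with a $W$-equivariant map
$\Omega\to L$, $\lambda\mapsto\lambda^\sharp$. Its \emph{operator} is
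\[
  \sum_{\lambda\in\Omega}\lambda^\sharp\otimes\lambda\in\End L.
\]
For an \emph{orthogonal weight system} we require in addition that the
representation carry a non-degenerate invariant symmetric form, that
$\Omega=-\Omega\ne\{0\}$ and that $(-\lambda)^\sharp=-\lambda^\sharp$. Its
operator is defined to be \emph{half} of the above sum. We write $v_\ell$ for
the $\ell$-adic valuation.

\begin{proposition}\label{criterion}
  Suppose that the operators of finitely many weight systems, orthogonal or
  not, add up to $M\cdot\id_L$ for some integer~$M>0$. If
  $v_\ell(q-1)>v_\ell(M)$, then the conclusions of Theorem~\ref{positive} hold
  for $G$ and~$q$.
\end{proposition}

Section~\ref{preliminaries} states the theorems of Friedlander and Quillen on
which we rely. In Section~\ref{sections} we introduce homological sections of
fibrations. They are used in Sections~\ref{proof-criterion}
and~\ref{proof-positive} to prove the positive results. After a calculation
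with Heisenberg groups in Section~\ref{heisenberg}, we prove
Theorem~\ref{negative} in Section~\ref{proof-negative}. The last section lists
what remains open.

\section{Preliminaries}\label{preliminaries}

Fix a split maximal torus of~$\GG$. The integral points of its normaliser form
a finite group~$\tilde W$, an extension of~$W$ by the points of order at
most~$2$ in the torus. We take for~$G$ a maximal compact subgroup of~$\GG(\C)$
containing $\tilde W$ and the compact form~$T$ of the torus. Let $S$ be a
Sylow $\ell$-subgroup of~$\tilde W$ and put $N=TS$. The Euler characteristic
of~$G/N$ is the index of a Sylow $\ell$-subgroup in~$W$, hence prime
to~$\ell$. The group $T\cap S$ is trivial for odd~$\ell$, and killed by~$2$
for~$\ell=2$. For any prime power~$q$ not divisible by~$\ell$ we therefore
have an endomorphism
\[
  \psi\colon N\to N,\qquad \psi(tw)=t^qw\qquad(t\in T,\ w\in S).
\]

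Let $B$ be the $\ell$-completion of~$BG$, and $\iota\colon BN\to B$ the
canonical map. Friedlander identifies~$B$ with the completed \'etale homotopy
type of the classifying space of~$\GG$ over~$\bar\F_q$, so that the Frobenius
map gives a self-map~$\psi^q$ of~$B$. It has the following properties.
\begin{itemize}
\item[(F1)] The space~$B^{h\psi^q}$ of paths~$\gamma$ in~$B$ with
  $\gamma(1)=\psi^q(\gamma(0))$ is equivalent to the $\ell$-completion
  of~$B\GG(\F_q)$.
\item[(F2)] The maps $\psi^q\circ\iota$ and $\iota\circ B\psi$ are homotopic.
\end{itemize}
For~(F1) see \cite[Thm.~12.2]{Friedlander} or~\cite[Thm.~3.1]{BMO}.
Property~(F2) comes from the construction. The identification passes through
$\GG$ over the Witt vectors of~$\bar\F_q$, embedded into~$\C$
\cite[Ch.~8]{Friedlander}. The subgroup $N_\infty\subset N$ generated by~$S$
and the $\ell$-power torsion of~$T$ consists of points with values in the Witt
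vectors, and Frobenius acts on their reductions by~$\psi$. This gives (F2)
on~$BN_\infty$, and $BN_\infty\to BN$ is a mod~$\ell$ equivalence.

We also need Quillen's stratification theorem~\cite{Quillen71}, for
odd~$\ell$. Let $k$ be an algebraic closure of~$\F_\ell$ and $\Pi$ a finite
group. A \emph{point} of~$\Pi$ is an elementary abelian $\ell$-subgroup~$E$
together with a vector $x\in E\otimes k$ that does not lie in $E'\otimes k$
for any proper subgroup~$E'$. We denote it simply by~$x$. For a finite
$\Pi$-set~$Y$ let $R(Y)$ be the even part of~$H_\Pi^*(Y;k)$.
\begin{itemize}
\item[(Q)] The $k$-algebra homomorphisms $R(Y)\to k$ correspond bijectively to
  the $\Pi$-orbits of pairs~$(x,y)$, where $x\in E\otimes k$ is a point
  and~$y\in Y^E$. This is natural in~$Y$. Replacing $x$ by~$\lambda x$
  multiplies the value of a class of degree~$2j$ by~$\lambda^j$.
\end{itemize}
The algebra $R=R(\mathrm{pt})$ is finitely generated, and $H_\Pi^*(Y;k)$ is a
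finitely generated module over it, see~\cite{Evens}. We write $P_D(t)$ for the
Poincar\'e series of the cohomology of a finite group~$D$.

\section{Homological sections}\label{sections}

For a fibration $Y\to Z$, the mod~$\ell$ chain complexes of the fibres form a
local system~$C(Y/Z)$, that is, a functor from the $\infty$-groupoid~$Z$ to
the derived $\infty$-category of~$\F_\ell$. If $Y\to Z$ is the Borel
construction of an $H$-space~$F$, this is the $C(H)$-module~$C(F)$, up to
quasi-isomorphism. One recovers the $H^*(Z)$-module $H^*(Y)$ as the graded
group of morphisms from~$C(Y/Z)$ to the constant system~$\F_\ell$.

A \emph{homological section} of $Y\to Z$ is a morphism $\F_\ell\to C(Y/Z)$
which is right inverse to the augmentation, up to homotopy. We say that an
$H$-space has a homological section if its Borel construction does.

\begin{lemma}\label{rules}
  \begin{enumerate}
  \item Pull-backs and products of fibrations with homological sections have
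    homological sections.
  \item Let $Y\to Y'$ be a map over~$Z$. If $Y$ has a homological section,
    then so does~$Y'$. The converse holds if the map is a mod~$\ell$
    equivalence on fibres.
  \item If $Y\to Z'$ and $Z'\to Z$ have homological sections, then so does
    $Y\to Z$.
  \item If an $H$-space~$F$ has a homological section, then so does the
    $(H\wr\Sigma_m)$-space~$F^m$.
  \item The bundle $BN\to BG$ has a homological section.
  \item The $O(2)$-space $S^1/\mu_\ell$ has a homological section.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first two claims are clear. For~(3), apply homological push-forward
  along $Z'\to Z$ to a section of~$Y\to Z'$. This gives a morphism
  $C(Z'/Z)\to C(Y/Z)$ compatible with the augmentations. For~(4), take the
  $m$-th tensor power of a section; it is $\Sigma_m$-equivariant because the
  chain functor is symmetric monoidal as a functor of $\infty$-categories.
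  (This is the construction underlying the Evens norm~\cite{Evens}.)

  The fibrewise transfer of Becker--Gottlieb~\cite{BeckerGottlieb} is a
  morphism $\F_\ell\to C(BN/BG)$ whose composition with the augmentation is
  multiplication by the Euler characteristic of~$G/N$. This proves~(5).

  The only obstruction to a homological section of a circle bundle is the
  mod~$\ell$ reduction of its twisted Euler class. Dividing the circle
  by~$\mu_\ell$ multiplies that class by~$\ell$, whence~(6).
\end{proof}

Let $\TT_q\to BG$ and $\LL\to BG$ be the pull-backs along $BG\to B$ of the
fibrations $B^{h\psi^q}\to B$ and $LB\to B$, both given by
$\gamma\mapsto\gamma(0)$. Their fibres are equivalent to the $\ell$-completion
of~$G$. Since $BG$ is simply connected, the Serre spectral sequence and~(F1)
give
\[
  H^*(\TT_q)=H^*(\GG(\F_q))\qquad\text{and}\qquad H^*(\LL)=H^*(LBG).
\]
The following lemma is a chain-level form of the criterion
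in~\cite{GrodalLahtinen}.

\begin{lemma}\label{torsor}
  If $\TT_q\to BG$ has a homological section, then
  $C(\LL/BG)\simeq C(\TT_q/BG)$, and the conclusions of Theorem~\ref{positive}
  hold for $G$ and~$q$.
\end{lemma}

\begin{proof}
  A section~$s$ and the concatenation of loops with paths give a morphism
  \[
    C(\LL/BG)\xrightarrow{\ 1\otimes s\ }C(\LL/BG)\otimes C(\TT_q/BG)
    \longrightarrow C(\TT_q/BG).
  \]
  The fibres of~$\TT_q$ are connected, so on each of them $s$ is homologous to
  a single path. Concatenation with a path is a homotopy equivalence, hence
  our morphism is an equivalence. It induces an isomorphism of
  $H^*(BG)$-modules in cohomology, compatible with restriction to the fibre.
  The top class of~$G$ extends to~$H_G^*(G)$, namely to the Gysin class of the
  fixed point~$1\in G$. It therefore extends to~$H^*(\TT_q)$, which is the
  claim about the fundamental class.
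\end{proof}

For completeness we include the known case of exterior homology.

\begin{lemma}\label{exterior}
  If $H^*(G;\Z)$ has no $\ell$-torsion and $q\equiv1\pmod\ell$, then $\TT_q$
  has a homological section.
\end{lemma}

\begin{proof}
  In this case $H^*(BG)$ is a polynomial algebra on classes~$y_i$ and injects
  into~$H^*(BT)$, so that $\psi^q$ acts trivially on it. In the path fibration
  over $B\times B$, the generators of~$H^*(G)$ transgress to the
  classes~$y_i\otimes1-1\otimes y_i$. These vanish after pulling back
  along~$(\id,\psi^q)$. Hence $H^*(\TT_q)\to H^*(G)$ is onto. Lifting a basis,
  we get an equivalence from $C(\TT_q/BG)$ to a sum of shifted constant
  systems, with the augmentation as one component.
\end{proof}

\section{Proof of Proposition~\ref{criterion}}\label{proof-criterion}

For an integer~$e$, assumed to be even if~$\ell=2$, let $T(e)$ be the
torus~$T$ with the $N$-action
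\[
  (tw)\cdot x=t^e\,wxw^{-1}\qquad(t\in T,\ w\in S).
\]

\begin{lemma}\label{reduction}
  If $T(q-1)$ has a homological section, then so does~$\TT_q$.
\end{lemma}

\begin{proof}
  The homotopy fixed point space of~$B\psi$ is the Borel construction of~$N$
  acting on itself by $n\cdot x=\psi(n)xn^{-1}$. The subspace~$T$ is invariant
  and equal to~$T(q-1)$. By~(F2) we obtain a map $EN\times_NT(q-1)\to\TT_q$
  over~$BG$. Now apply parts (5), (3) and~(2) of Lemma~\ref{rules}.
\end{proof}

The idea is to map a product of circles to~$T(e)$. Consider one of the given
weight systems~$\Omega$. Choose a $\GG$-stable lattice in the representation
and a generator~$v_\lambda$ of its weight space for each~$\lambda\in\Omega$.
Then $wv_\lambda=\pm v_{w\lambda}$ for~$w\in\tilde W$, so that $N$ preserves
the torus
\[
  A_\Omega=\Bigl\{\,\sum_{\lambda\in\Omega}z_\lambda v_\lambda
    : z_\lambda\in S^1\Bigr\}.
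\]
Define $\varphi_\Omega\colon A_\Omega\to T$ by
$\varphi_\Omega(z)=\prod_\lambda\lambda^\sharp(z_\lambda)$.

For an orthogonal weight system we modify this. Since the invariant form is
symmetric, we may choose the signs of the generators such that it is positive
on all pairs $(v_\lambda,v_{-\lambda})$. Then any $w\in\tilde W$ acts on
$v_\lambda$ and~$v_{-\lambda}$ with the same sign. We let $A_\Omega$ be the
$N$-stable subtorus given by the equations $z_{-\lambda}=z_\lambda^{-1}$, and
in the definition of~$\varphi_\Omega$ we take one factor for each
pair~$\pm\lambda$.

Let $A\cong(S^1)^m$ be the product of the tori~$A_\Omega$ for all the given
weight systems, and $\varphi\colon A\to T$ the product of the
maps~$\varphi_\Omega$. The group~$N$ acts on~$A$ through a homomorphism to
$O(2)\wr\Sigma_m$. By parts (6), (4) and~(1) of Lemma~\ref{rules}, the
$N$-space $\bar A=(S^1/\mu_\ell)^m$ has a homological section. Our assumption
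on the operators says that
\[
  \varphi(t\cdot z)=t^M\varphi(z)\qquad(t\in T).
\]
For $w\in S$, the elements $\varphi(w\cdot z)$ and $w\varphi(z)w^{-1}$ differ
by an element of order at most~$2$. Hence for any even multiple~$j$ of~$\ell$,
the map $z\mapsto\varphi(z)^j$ descends to an equivariant map
$\bar A\to T(jM)$. Thus $T(jM)$ has a homological section.

Let $a=v_\ell(M)$. As $v_\ell(q-1)>a$, we may take $j=(q-1)/\ell^a$
if~$\ell=2$, and twice this number otherwise. Then $jM=u(q-1)$ with $u$ prime
to~$\ell$. The $u$-th power map $T(q-1)\to T(jM)$ is equivariant and a
mod~$\ell$ equivalence, so $T(q-1)$ has a homological section, too. By
Lemma~\ref{reduction} the same holds for~$\TT_q$, and Lemma~\ref{torsor}
completes the proof.

\section{Proof of Theorem~\ref{positive}
  and of Corollary~\ref{all-odd}}\label{proof-positive}

We show that $\TT_q$ has a homological section. By Lemma~\ref{rules}\,(1) we
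may assume that $G$ is simple, and $SU(n)$ is covered by Lemma~\ref{exterior}.
For the other groups we use the weight systems in the following table.
\[
\begin{array}{l|l|c|c|c}
  G & \Omega & \lambda^\sharp & \text{orthogonal} & M\\ \hline
  Spin(n) & \text{weights $\pm e_i$ of the vector representation}
    & 2\lambda & \text{yes} & 2\\
  Sp(n) & \text{weights $\pm e_i$ of the standard representation}
    & \lambda & \text{no} & 2\\
  G_2 & \text{$6$ short roots} & \lambda^\vee & \text{yes} & 3\\
  F_4 & \text{$24$ short roots} & \lambda^\vee & \text{yes} & 6\\
  E_6 & \text{$72$ roots} & \lambda^\vee & \text{yes} & 12\\
  E_6 & \text{$27$ minuscule weights} & 3\lambda & \text{no} & 18\\
  E_7 & \text{$126$ roots} & \lambda^\vee & \text{yes} & 18\\
  E_7 & \text{$56$ minuscule weights} & 2\lambda & \text{no} & 24\\
  E_8 & \text{$240$ roots} & \lambda^\vee & \text{yes} & 30
\end{array}
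\]
In the first two rows, weights and coweights are identified by declaring
the~$e_i$ orthonormal. Then $L$ consists of the integral vectors with even
coordinate sum for~$Spin(n)$, and of all integral vectors for~$Sp(n)$. For
$E_6$ and~$E_7$ we give the roots squared length~$2$. Then $L$ is the root
lattice, of index $3$ and~$2$ in the weight lattice, and the minuscule weights
have squared length $4/3$ and~$3/2$, respectively. So $\lambda^\sharp\in L$ in
all cases.

Each operator commutes with~$W$ and is therefore a scalar~$M$. Taking traces,
we find that $M$ equals $|\Omega|\,\langle\lambda,\lambda^\sharp\rangle$
divided by the rank of~$G$, or half of this in the orthogonal case. This gives
the last column. For each~$G$ and each~$\ell$ there is a row with
$v_\ell(M)\le1$, and the argument of Section~\ref{proof-criterion} provides
the homological section. Theorem~\ref{positive} now follows from
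Lemma~\ref{torsor}.

\medbreak

It remains to prove Corollary~\ref{all-odd} for $q\equiv3\pmod4$. Choose a
prime~$q'$ with $v_2(q'-1)=v_2(q+1)$. Then $\{-1,q\}$ and $\{-1,q'\}$ generate
the same closed subgroup of the $2$-adic units. Since $-1\in W$, it follows
from~\cite[Thm.~A]{BMO} that $\GG(\F_q)$ and $\GG(\F_{q'})$ have equivalent
$2$-fusion systems, hence isomorphic mod~$2$ cohomology.
Theorem~\ref{positive} applies to~$q'$.

\section{Heisenberg groups}\label{heisenberg}

From now on $\ell$ is odd. For an $\F_\ell$-vector space~$V$ with a symplectic
form $\langle\ ,\ \rangle$ taking values in~$\mu_\ell$, let $Q(V)$ be the set
$\mu_\ell\times V$ with the product
\[
  (z,v)(z',v')=\bigl(zz'\langle v,v'\rangle^{1/2},\,v+v'\bigr).
\]
This is an extraspecial group of exponent~$\ell$, and $Sp(V)$ acts on it
through the second coordinate.

Let $\dim V=2$, and let $\Gamma_s$ be the central product of $\mu_{\ell^s}$
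and~$Q(V)$. For $\sigma\in SL(V)$ of order prime to~$\ell$, we write
$\chi_s(\sigma,t)$ for the power series whose $i$-th coefficient is the Brauer
character of~$\sigma$ on~$H^i(\Gamma_s)$. The cohomology of these groups was
determined by Leary~\cite{Leary}. We use his method of enlarging the centre to
a circle in order to derive the one fact that we need.

\begin{lemma}\label{difference}
  For $s\ge2$ and any such~$\sigma$ one has
  \[
    \chi_s(\sigma,t)-\chi_1(\sigma,t)=\frac{t+t^2}{1-t^{2\ell}}.
  \]
\end{lemma}

\begin{proof}
  Let $\Gamma$ be the central product of $S^1$ and~$Q(V)$, and
  $H=H^*(B\Gamma)$. Let $\rho$ be the unique irreducible representation
  of~$\Gamma$ in which $S^1$ acts with weight~$1$; it has dimension~$\ell$.
  Its mod~$\ell$ Chern classes $\omega=c_1(\rho)$ and $c=c_\ell(\rho)$ are
  fixed by~$\sigma$. The character $\det\rho$ is trivial on~$Q(V)$ and the
  $\ell$-th power on~$S^1$. Its $\ell^{s-1}$-th power has kernel~$\Gamma_s$.
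  Hence $B\Gamma_s\to B\Gamma$ is a circle bundle with Euler
  class~$\ell^{s-1}\omega$, which vanishes for~$s\ge2$. By the Gysin sequence,
  $\chi_s-\chi_1$ is $1+t^{-1}$ times the graded Brauer character of the
  ideal~$\omega H$. So it suffices to show that the classes $\omega c^j$,
  $j\ge0$, form a basis of this ideal.

  We have $\omega\ne0$ because $\det\rho$ is not the $\ell$-th power of a
  character. Under the multiplication $S^1\times\Gamma\to\Gamma$, the class
  $\omega c^j$ pulls back to $z^{\ell j}\otimes\omega$ plus terms of lower
  degree in the generator $z\in H^2(BS^1)$. Thus $\omega c^j\ne0$.

  Write $H^*(V)=\bigwedge(a,a')\otimes\F_\ell[y,y']$, where $y$ and~$y'$ are
  the Bocksteins of $a$ and~$a'$. The class~$\omega$ vanishes on~$BS^1$, hence
  is inflated from~$V$. As it also vanishes on~$Q(V)$, it is a non-zero
  multiple of the extension class~$aa'$. It lifts to an integral class, so its
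  Bockstein is zero, that is, $ya'=ay'$ in~$H$. Multiplying by~$a$, we see
  that
  \begin{equation}\label{killed}
    \omega y=0=\omega a.
  \end{equation}
  The kernel $K\cong S^1\times\Z/\ell$ of $a'\colon\Gamma\to\Z/\ell$ has
  cohomology $\F_\ell[z,y]\otimes\bigwedge(a)$, and $\rho$ is induced from a
  character of~$K$ with first Chern class~$z$. Since $\ell$ is odd, the
  formula for the determinant of an induced representation gives
  $\omega=\tr_K^\Gamma(z)$. Therefore $\omega h=\tr_K^\Gamma(z\cdot h|_K)$
  depends only on the restriction of~$h\in H$ to~$K$. A suitable generator
  of~$\Gamma/K$ acts by $z\mapsto z+y$ and fixes $y$ and~$a$. So $h|_K$ is a
  polynomial in $y$, $a$ and $z^\ell-y^{\ell-1}z=c|_K$. By~\eqref{killed},
  $\omega h$ is a linear combination of the~$\omega c^j$.
\end{proof}

\section{Proof of Theorem~\ref{negative}}\label{proof-negative}

The roots of the three factors of~$G$ form three orthogonal weight systems,
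with $\lambda^\sharp=\lambda^\vee$. The product of the three determinants
gives a fourth weight system, with $\lambda^\sharp$ the inclusion of the
centre. The four operators add up to $\ell\cdot\id_L$. By
Proposition~\ref{criterion}, the two cohomologies are isomorphic if
$q\equiv1\pmod{\ell^2}$. It therefore suffices to show that the Poincar\'e
series of $\Pi=\GG(\F_q)$ for $s=v_\ell(q-1)$ equal to~$1$ differs from the
one for~$s\ge2$.

By Hilbert's Theorem~90, $\Pi$ is the central product of three copies
of~$GL_\ell(\F_q)$. Its centre is $Z=\F_q^\times$, and
$\Pi/Z=PGL_\ell(\F_q)^3$. Put $n=\ell+1$. Fix a primitive $n$-th root of unity
$\zeta\in k$ and a primitive $2n$-th root of unity $t_0\in\C$. Note that
$\zeta^\ell=\zeta^{-1}\ne\zeta$, so that $\zeta$ generates~$\F_{\ell^2}$. We
are going to compare the residues of~$P_\Pi$ at~$t_0$.

Let $\eta\in\F_q$ be a primitive $\ell$-th root of unity. If
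$A,A'\in GL_\ell(\F_q)$ satisfy $AA'=\eta A'A$, then $A'$ permutes the
eigenspaces of~$A$ cyclically. This has two consequences. Firstly, the pair
acts absolutely irreducibly, and by Schur's lemma its image
in~$PGL_\ell(\F_q)$ generates a self-centralising subgroup $(\Z/\ell)^2$.
Secondly, all such pairs with $A^\ell=A'^\ell=1$ are conjugate
in~$GL_\ell(\F_q)$. Any one of them generates a copy of~$Q(V)$, and all of
$SL(V)$ is induced by its normaliser. We fix such a subgroup~$Q(V_j)$ in the
$j$-th factor of~$\Pi$. Together they generate $Q(\mathcal V)$, where
$\mathcal V=V_1\oplus V_2\oplus V_3$.

\begin{lemma}\label{subgroups}
  Let $E\ne1$ be an elementary abelian $\ell$-subgroup of~$\Pi$. Assume that
  some $g\in\Pi$ normalises~$E$ and acts on it with the minimal polynomial
  of~$\zeta$. Then $E$ is conjugate to a subgroup
  $\{1\}\times\bar E\subset Q(\mathcal V)$, where $\bar E\subset\mathcal V$ is
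  an isotropic plane. Each projection $\bar E\to V_j$ is zero or bijective,
  and at least two are bijective.
\end{lemma}

\begin{proof}
  The element~$g$ turns $E$ and its images $E_j\subset PGL_\ell(\F_q)$ into
  vector spaces over~$\F_{\ell^2}$. In particular, $E\cap Z=1$. Let
  $\tilde E_j\subset GL_\ell(\F_q)$ be the preimage of~$E_j$.

  Suppose that $\tilde E_j$ is abelian. It is then diagonalisable
  over~$\bar\F_q$, and $g$ permutes its weights, of which there are at
  most~$\ell$. Their ratios generate the dual of~$E_j$. A permutation matrix
  of size at most~$\ell$ has no eigenvalue of order~$\ell+1$, so $E_j=1$.

  Otherwise $E_j$ contains a self-centralising subgroup as above, hence equals
  it. Since $\ell$ is odd, the $\ell$-th power map induces a homomorphism
  $E_j\to Z/Z^\ell$. It is $g$-invariant and therefore trivial. So the
  generators of~$E_j$ lift to matrices of order~$\ell$, and after conjugation
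  $E_j=V_j$.

  It follows that $E$ lies in~$Q(\mathcal V)$ and is the graph of a
  homomorphism $\bar E\to\mu_\ell$ on an isotropic subspace~$\bar E$.
  Conjugation within~$Q(\mathcal V)$ makes this homomorphism trivial. The
  dimension of~$\bar E$ is even, positive and at most~$3$. Hence $\bar E$ is a
  plane, and being isotropic it is not contained in a single~$V_j$.
\end{proof}

Call a point $x\in E\otimes k$ of~$\Pi$ \emph{special} if $x\ne0$ and
$gx=\zeta x$ for some~$g\in\Pi$. The Galois conjugates of~$x$ span
$E\otimes k$ and are eigenvectors of~$g$ with eigenvalues~$\zeta^{\pm1}$, so
Lemma~\ref{subgroups} applies to~$E$. Let $X$ be the finite $\Pi$-set of the
lines~$kx$ through special points. Each of these lines is defined
over~$\F_{\ell^2}$, but not over~$\F_\ell$. Galois conjugation is thus a free
involution $a\mapsto\bar a$ of~$X$, and it commutes with~$\Pi$.

\begin{lemma}\label{orbits}
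  The set~$X$ consists of $\ell+1$ orbits. The stabiliser of a line
  in~$E\otimes k$ is an extension of a cyclic group~$\langle w\rangle$ of
  order~$n$ by the centraliser~$C_\Pi(E)$, and $w$ has
  eigenvalues~$\zeta^{\pm1}$ on~$E$. For three of the orbits, the cohomology
  of the stabiliser is
  \[
    H^*(E)^{\langle w\rangle}\otimes H^*(GL_\ell(\F_q)).
  \]
  For the other $\ell-2$ orbits, it is
  \[
    \bigl(H^*(E)\otimes H^*(\Gamma_s)\bigr)^{\langle w\rangle},
  \]
  where $w$ acts on~$\Gamma_s$ through an element of~$SL(V)$ which does not
  depend on~$q$.
\end{lemma}

\begin{proof}
  Let $E=\{1\}\times\bar E$ be any subgroup of the form described in
  Lemma~\ref{subgroups}. Pulling back the forms of the~$V_j$ gives three
  elements~$b_j$ of the one-dimensional space of alternating forms on~$E$.
  They are not all zero, and their sum vanishes. So $(b_1:b_2:b_3)$ is one of
  the $\ell+1$ points of a projective line over~$\F_\ell$, and all of them
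  occur. This point is invariant under conjugation in~$\Pi$. It determines
  $E$ up to conjugacy because $\Pi$ induces all of
  $SL(V_1)\times SL(V_2)\times SL(V_3)$ on~$Q(\mathcal V)$.

  The normaliser of~$E$ preserves the~$b_j$, so it acts through~$SL(E)$.
  Conversely, let $SL(E)$ act on~$V_j$ via the projection if $b_j\ne0$, and
  trivially otherwise. The resulting automorphisms of~$Q(\mathcal V)$ are
  induced by elements of~$\Pi$ normalising~$E$. Now $SL(E)$ permutes the
  $\ell^2-\ell$ lines defined over~$\F_{\ell^2}$ but not over~$\F_\ell$
  transitively, with cyclic stabilisers~$\langle w\rangle$ of order~$n$ as in
  the statement. All these lines therefore belong to~$X$, and the first two
  claims follow.

  Suppose that one~$b_j$ vanishes, say~$b_3$. Since $V_1$ and~$V_2$ are
  self-centralising and $\bar E$ is Lagrangian in $V_1\oplus V_2$, we get
  $C_\Pi(E)=E\times GL_\ell(\F_q)$. Here $w$ is induced by an element
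  commuting with the second factor. If no~$b_j$ vanishes, then $C_\Pi(E)$ is
  the preimage in~$\Pi$ of $\bar E^\perp\subset\mathcal V$. Choose a
  $w$-stable complement~$V$ of~$\bar E$ in~$\bar E^\perp$. It is a symplectic
  plane, and $C_\Pi(E)=E\times Z\,Q(V)$. The last factor is the product
  of~$\Gamma_s$ and a central group of order prime to~$\ell$. As $n$ is prime
  to~$\ell$, the formulas follow.
\end{proof}

\begin{lemma}\label{fixed}
  Let $x\in E\otimes k$ be a special point and $a\in X^E$. If some $g\in\Pi$
  satisfies $gx=\zeta x$ and $ga=a$, then $kx$ is equal to $a$ or to~$\bar a$.
\end{lemma}

\begin{proof}
  Let $a\subset E'\otimes k$. Being an $\ell$-subgroup of the stabiliser
  of~$a$, the group~$E$ centralises~$E'$. In at least one of the three factors
  of~$\Pi/Z$, both $E$ and~$E'$ have non-trivial image. These images commute
  and are self-centralising, so they coincide. Hence $E$ and~$E'$ are
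  isomorphic $\langle g\rangle$-modules, and Lemma~\ref{subgroups} applies
  to~$EE'$. It follows that $E=E'$. The only eigenlines of~$g$ in
  $E\otimes k$ are $kx$ and its conjugate.
\end{proof}

Let $P_X$ be the Poincar\'e series of~$H_\Pi^*(X)$. It is the sum of the
Poincar\'e series of the $\ell+1$ stabilisers in Lemma~\ref{orbits}.

\begin{lemma}\label{residue}
  The series $P_\Pi$ and~$P_X$ have at most simple poles at~$t_0$, and
  $\Res_{t_0}P_X=2\Res_{t_0}P_\Pi$.
\end{lemma}

\begin{proof}
  Consider the ideal of~$R$ generated by all homogeneous elements whose degree
  is not divisible by~$2n$, and choose generators $\theta_1,\dots,\theta_r$ of
  this kind. By~(Q), their common zeros are the origin and the classes of
  special points, which make up finitely many lines. Pick a homogeneous
  $f\in R$ of positive degree that vanishes at no special point.

  For a finite $\Pi$-set~$Y$, let $K_i(Y)$ be the $i$-th Koszul homology
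  of~$H_\Pi^*(Y;k)$ with respect to~$\theta_1,\dots,\theta_r$, with $f$
  inverted. It is a graded module over $\bar R(Y)=(R(Y)/(\theta))[f^{-1}]$.
  Before localisation the Koszul homology is finitely generated over~$k[f]$,
  so inverting~$f$ does not change it in large degrees. If $P_Y$ denotes the
  Poincar\'e series of~$H_\Pi^*(Y)$, we therefore have, up to a polynomial,
  \begin{equation}\label{euler}
    P_Y(t)\prod_{j}\bigl(1-t^{|\theta_j|}\bigr)
    =\sum_i(-1)^i\sum_{d\ge0}t^d\dim K_i(Y)^d.
  \end{equation}
  The product on the left does not vanish at~$t_0$. The coefficients on the
  right are periodic, so the pole at~$t_0$ is at most simple.

  The $k$-points of~$\bar R(Y)$ are the orbits of pairs~$(x,y)$ with $x$
  special. They fall into finitely many orbits under scaling, and $\bar R(Y)$
  and $K_*(Y)$ split accordingly as graded products. For $Y=X$ there are three
  kinds of factors: those with points~$(x,kx)$, those with points
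  $(x,\overline{kx})$, and all others. By Lemma~\ref{fixed}, a point of the
  third kind is not fixed by scaling with~$\zeta$. Its factor of~$\bar R(X)$
  thus contains a unit whose degree is not divisible by~$2n$, and it
  contributes no pole at~$t_0$ to~\eqref{euler}. The first two kinds are
  exchanged by the involution of~$X$ and contribute equally. Let
  $\varepsilon\in\bar R(X)$ be the idempotent belonging to the first kind, and
  $p\colon X\to\mathrm{pt}$ the projection. It remains to show that
  \[
    \alpha=\varepsilon\,p^*\colon K_*(\mathrm{pt})\to\varepsilon K_*(X)
  \]
  is bijective.

  Restrictions and transfers are $R$-linear, hence act on~$K_*$. Let $p_1$
  and~$p_2$ be the projections of~$X\times X$. For $h\in\varepsilon K_*(X)$,
  the double coset formula and the projection formula give
  \[
    \alpha(p_*h)=p_{1*}\bigl(p_1^*\varepsilon\cdot p_2^*\varepsilon
      \cdot p_2^*h\bigr).
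  \]
  The idempotent $p_1^*\varepsilon\cdot p_2^*\varepsilon$ is non-zero only at
  points of the form $(x,(kx,kx))$. So it vanishes on the complement of the
  diagonal, and $\alpha(p_*h)=h$. Thus $\alpha$ is surjective. Taking
  $h=\varepsilon$, we also see that $p_*\varepsilon\in\bar R(\mathrm{pt})$ has
  the value~$1$ at every point, hence is a unit. Since $p_*\alpha$ is
  multiplication by~$p_*\varepsilon$, the map~$\alpha$ is injective.
\end{proof}

We can now finish the proof. By Quillen~\cite{Quillen72}, the Poincar\'e
series of~$GL_\ell(\F_q)$ is $\prod_{i=1}^\ell(1+t^{2i-1})/(1-t^{2i})$ for all
$q\equiv1\pmod\ell$. According to Lemmas \ref{orbits} and~\ref{difference},
the series~$P_X$ for $s\ge2$ therefore exceeds the one for $s=1$ by
\begin{equation}\label{excess}
  (\ell-2)\cdot\frac{t+t^2}{1-t^{2\ell}}\cdot\frac1n\sum_{\lambda^n=1}
  \frac{(1+\lambda t)(1+\lambda^{-1}t)}{(1-\lambda t^2)(1-\lambda^{-1}t^2)},
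\end{equation}
the summands being the graded Brauer characters of the powers of~$w$
on~$H^*(E)$. Recall that $t_0$ has order $2\ell+2\ge8$. The factor in front of
the sum is finite and non-zero at~$t_0$. Only the two summands with
$\lambda=t_0^{\pm2}$ can have a pole there. They are equal, and their
numerator takes the value $(1+t_0^3)(1+t_0^{-1})\ne0$. Hence \eqref{excess}
has a non-zero residue at~$t_0$. By Lemma~\ref{residue}, the residue
of~$P_\Pi$ for $s=1$ differs from that for~$s\ge2$. This proves
Theorem~\ref{negative}, and it shows that the Betti numbers differ in
infinitely many degrees.

\section{The remaining cases}

By the theorem of Grodal--Lahtinen quoted in the introduction, the fundamental
class of the group~$G$ of Theorem~\ref{negative} vanishes in the homology
of~$\GG(\F_q)$ if $v_\ell(q-1)=1$. So their criterion can fail under Tezuka's
congruence. The same example shows that the inequality in
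Proposition~\ref{criterion} cannot be weakened to $v_\ell(q-1)\ge v_\ell(M)$.

For simply connected groups, Theorem~\ref{positive} and Lemma~\ref{exterior}
answer the additive form of Tezuka's question at the prime~$2$ and at all
primes greater than~$5$. We have not decided the five cases in~\eqref{eight}
with $\ell=3$ or~$5$ when $v_\ell(q-1)=1$, nor the question for arbitrary
connected groups at the prime~$2$. We also do not claim that the isomorphism
in Theorem~\ref{positive} preserves cup products.

\begin{thebibliography}{12}

\bibitem{BeckerGottlieb}
J.~C. Becker and D.~H. Gottlieb.
\newblock The transfer map and fiber bundles.
\newblock {\em Topology} {\bf 14} (1975), 1--12.

\bibitem{BMO}
C.~Broto, J.~M. M{\o}ller, and B.~Oliver.
\newblock Equivalences between fusion systems of finite groups of Lie type.
\newblock {\em J.\ Amer.\ Math.\ Soc.} {\bf 25} (2012), 1--20.

\bibitem{Evens}
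L.~Evens.
\newblock {\em The cohomology of groups}.
\newblock Oxford University Press, Oxford 1991.

\bibitem{Franz}
M.~Franz.
\newblock Koszul duality and equivariant cohomology.
\newblock arXiv:math/0307115.

\bibitem{Friedlander}
E.~M. Friedlander.
\newblock {\em \'Etale homotopy of simplicial schemes}.
\newblock Ann.\ of Math.\ Studies {\bf 104}, Princeton University Press,
  Princeton 1982.

\bibitem{GrodalLahtinen}
J.~Grodal and A.~Lahtinen.
\newblock String topology of finite groups of Lie type.
\newblock arXiv:2003.07852.

\bibitem{Kameko}
M.~Kameko.
\newblock Finite Chevalley groups and loop groups.
\newblock Preprint, 2008.

\bibitem{KishimotoKono}
D.~Kishimoto and A.~Kono.
\newblock On the cohomology of free and twisted loop spaces.
\newblock {\em J.\ Pure Appl.\ Algebra} {\bf 214} (2010), 646--653.

\bibitem{Leary}
I.~J. Leary.
\newblock The mod-$p$ cohomology rings of some $p$-groups.
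\newblock {\em Math.\ Proc.\ Cambridge Philos.\ Soc.} {\bf 112} (1992), 63--75.

\bibitem{Quillen71}
D.~Quillen.
\newblock The spectrum of an equivariant cohomology ring, I, II.
\newblock {\em Ann.\ of Math.} {\bf 94} (1971), 549--572, 573--602.

\bibitem{Quillen72}
D.~Quillen.
\newblock On the cohomology and $K$-theory of the general linear groups over a
  finite field.
\newblock {\em Ann.\ of Math.} {\bf 96} (1972), 552--586.

\bibitem{Tezuka}
M.~Tezuka.
\newblock On the cohomology of finite Chevalley groups and free loop spaces of
  classifying spaces.
\newblock {\em S\=urikaisekikenky\=usho K\=oky\=uroku} {\bf 1057} (1998),
  54--55.

\end{thebibliography}

\end{document}
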